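\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,mdframed,tikz}
\usetikzlibrary{automata}
\renewcommand{\paragraph}[1]{\smallskip\noindent\emph{#1}~}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}_{\sigma}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Dirac}{\mathbf{1}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\crash}{\mathsf{crash}}
\newcommand{\halt}{\mathsf{stop}}
\newcommand{\Splus}{\textbf{(S+)}}
\newcommand{\Pplus}{\textbf{(P+)}}

\begin{document}
\title{A Lottery to Rule Out Safe and Permissive Shields in MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A shield corrects the decisions of an agent at runtime. Ideally, it makes every
agent safe and leaves safe agents alone. Heck, Mac\'ak, Andriushchenko,
\v{C}e\v{s}ka, and Junges showed that these two demands are incompatible when
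safety means failing with probability at most $\nu$, for any $0<\nu<1$. This
note derives their theorem from the lottery paradox. The proof (i)~treats all
thresholds at once, with no case distinction and no reduction, (ii)~uses an
acyclic model with four states, which is the minimum, and (iii)~shows that on
this model, every shield that leaves safe agents alone lets some agent fail with
probability one.
\end{abstract}

\section{Introduction}
An agent in a Markov decision process (MDP) may propose actions that endanger
the system. A \emph{shield}~\cite{alshiekh} inspects each proposal and may
replace it before it is executed. It does not know the agent's policy and has to
decide from the run so far. One wants the shield to be \emph{safe}, so that every
shielded agent meets the specification, and \emph{permissive}, so that an agent
that meets the specification by itself is never corrected. If the specification
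forbids failure outright, both can be achieved~\cite{alshiekh}. If it tolerates
failure with probability $0<\nu<1$, Heck et al.~\cite[Thm.~3]{heck} prove that
there is an acyclic five-state MDP on which no shield achieves both.

\paragraph{The known proof: one threshold, then a reduction.}
The argument in~\cite{heck} has two stages. The first treats $\nu=1/2$. The
environment tosses a coin, and the agent can fail on either branch. A case
distinction on the shield's reaction in the first branch yields, in each case, a
safe policy that the shield corrects. The second stage
\cite[App.~A.2]{heck} handles other thresholds. It embeds the first MDP in a
second one that enters it with probability $x=\min\{\nu/2,(1-\nu)/2\}$, fails
immediately with probability $\nu-x/2$, and otherwise ends safely. The
impossibility is then transferred from the inner MDP to the outer one.

\paragraph{A lottery for all thresholds.}
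We let the \emph{agent} supply the randomness. In Fig.~\ref{fig:lottery}, it
draws one of $n\geq 1/\nu$ tickets and then decides whether to crash. An agent
that crashes only on ticket~$i$ is safe, so a permissive shield must accept a
crash on ticket~$i$. This holds for every~$i$, so the shield accepts the agent
that always crashes. That is the entire argument. The MDP has no transition
probabilities to tune, and the only calculation is $1/n\leq\nu$.
Table~\ref{tab:overview} compares the counterexamples.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,auto,initial text=,
    every state/.style={minimum size=26pt,inner sep=1pt}]
  \node[state,initial] (s0) at (0,0) {$s_0$};
  \node[state] (s1) at (3.2,0) {$s_1$};
  \node[state] (g) at (6,0.7) {$\good$};
  \node[state] (b) at (6,-0.7) {$\bad$};
  \node at (1.6,-0.1) {$\vdots$};
  \path (s0) edge[bend left=45] node {$1$} (s1)
        (s0) edge[bend left=12] node {$2$} (s1)
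        (s0) edge[bend right=35] node[swap] {$n$} (s1)
        (s1) edge node {$\halt$} (g)
        (s1) edge node[swap] {$\crash$} (b)
        (g) edge[loop right] (g)
        (b) edge[loop right] (b);
\end{tikzpicture}
\caption{The lottery MDP. Each edge is an action with a single successor.}
\label{fig:lottery}
\end{figure}

\begin{table}[t]
\centering
\caption{Counterexamples for threshold $\nu$. The value is the failure
probability of the unsafe policy that a permissive shield has to accept.}
\label{tab:overview}
\small\setlength{\tabcolsep}{5pt}
\begin{tabular}{llccl}
\toprule
Proof & Thresholds & States & Value & Steps \\
\midrule
\cite[Sect.~4.1]{heck} & $\nu=1/2$ & 5 & $1$ & case distinction \\
\cite[App.~A.2]{heck} & $0<\nu<1$ & 6 & $\leq 5\nu/4$ & the above, plus a reduction \\
Theorem~\ref{thm:main} & $0<\nu<1$ & 4 & $1$ & direct \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Origin of the ideas.}
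The framework and the impossibility theorem are due to Heck et al. So is the
underlying observation that a shield cannot see what a policy would have done on
other branches. The way in which $n$ individually acceptable risks add up to a
certainty is Kyburg's lottery paradox~\cite{kyburg}. What we add is the
realization of this paradox as an MDP, and the shorter proof that results.

\paragraph{Contributions.}
This note provides: (1)~A proof of the impossibility theorem straight from the
definitions, with a stronger conclusion (Sect.~\ref{sec:main}). (2)~Two side
remarks: four states are optimal, and a direct proof also exists for
deterministic agents (Sect.~\ref{sec:variants}). The remarks are proved in
App.~\ref{app:proofs}, and the main proof does not use them.

\section{Preliminaries}
We work in the model of~\cite{heck}. We write $\Delta(A)$ for the probability
distributions on a finite set $A$, and $\Dirac_a$ for the point mass at $a$.

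\paragraph{Markov decision processes.}
An MDP $\M$ has finitely many states, one of which is the initial state $s_0$.
Each state $s$ has a finite nonempty set $\Act(s)$ of actions, and each of these
determines a distribution over successor states. A state is \emph{absorbing} if
all its actions return to it with probability one. As in the examples
of~\cite{heck}, \emph{acyclic} means that the self-loops of absorbing states are
the only cycles. A \emph{choice} at $s$ is an element of $\Delta(\Act(s))$. A
\emph{policy} $\pi$ assigns to every finite path $s_0\alpha_1s_1\cdots\alpha_ts_t$
a choice at its last state.

\paragraph{Values and safety.}
Some states are marked as bad. The \emph{value} $V(\pi)$ is the probability that
a run from $s_0$ under $\pi$ visits a bad state. Given a threshold $\nu$, the
policy $\pi$ is \emph{safe} if $V(\pi)\leq\nu$.

\paragraph{Shields.}
A \emph{history} $h=s_0\,d_1\,\alpha_1\,s_1\cdots d_t\,\alpha_t\,s_t$ is a path
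that also records the choice $d_k$ executed in each step. A \emph{shield}
$\sigma$ is an arbitrary function that takes a history $h$ and a proposed choice
$d$ at its last state, and returns the choice $\sigma(h,d)$ to be executed there.
It turns a policy $\pi$ into the \emph{shielded policy} $\T(\pi)$, defined by
recursion on the path $\tau=s_0\alpha_1s_1\cdots\alpha_ts_t$:
\[
  \T(\pi)(\tau)=\sigma\bigl(s_0\,d_1\,\alpha_1\,s_1\cdots d_t\,\alpha_t\,s_t,\;\pi(\tau)\bigr),
  \qquad d_k=\T(\pi)(s_0\alpha_1\cdots s_{k-1}).
\]
The shield \emph{allows} $\pi$ if $\T(\pi)=\pi$.

\section{Shields with Both Strong Guarantees}
\label{sec:main}
The two demands from the introduction are formalized in~\cite{heck} as follows.

\begin{mdframed}[nobreak=true]
\textbf{(S+): Strong Safety.} For every policy $\pi$, the policy $\T(\pi)$ is safe.\\
\textbf{(P+): Strong Permissiveness.} For every safe policy $\pi$, $\T(\pi)=\pi$.
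\end{mdframed}

\noindent
The first sentence of the next theorem, with five states, is
\cite[Thm.~3]{heck}.

\begin{theorem}
\label{thm:main}
For every $0<\nu<1$, there is an acyclic MDP with four states (and hence one with
five) on which no shield satisfies both \Splus{} and \Pplus. Moreover, this MDP
has a policy $\pi_*$ such that $V(\T(\pi_*))=1$ for every shield $\sigma$
satisfying \Pplus.
\end{theorem}

\begin{proof}
Fix an integer $n\geq1/\nu$ and take the MDP in Fig.~\ref{fig:lottery}. The
actions at $s_0$ are the \emph{tickets} $1,\dots,n$, which all lead to $s_1$. At
$s_1$, the action $\halt$ leads to $\good$ and the action $\crash$ leads to the
only bad state, $\bad$. These two states are absorbing and have one action each.
(For five states, add an unreachable absorbing state.) Let $u$ be the uniform
distribution on the tickets, and let $\sigma$ satisfy \Pplus.

For a ticket $i$, let $\pi_i$ choose $u$ and then crash exactly if it drew $i$.
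As $V(\pi_i)=1/n\leq\nu$, we have $\T(\pi_i)=\pi_i$. Evaluated on the path $s_0$
and then on the path $s_0\,i\,s_1$, this equality reads
\begin{equation}
\label{eq:pass}
  \sigma(s_0,\,u)=u
  \qquad\text{and}\qquad
  \sigma(s_0\,u\,i\,s_1,\;\Dirac_{\crash})=\Dirac_{\crash}.
\end{equation}
Let $\pi_*$ choose $u$ and then always crash. Since \eqref{eq:pass} holds for
every $i$, the shielded policy $\T(\pi_*)$ also chooses $u$ and then always
crashes. Thus $V(\T(\pi_*))=1>\nu$, and $\sigma$ violates \Splus. \qed
\end{proof}

\noindent
Intuitively, whichever ticket comes up, the reckless agent looks exactly like a
safe agent that was unlucky. Each guarantee on its own is attainable in the
lottery MDP: the identity shield satisfies \Pplus, and the shield that always
enforces $\halt$ at $s_1$ satisfies \Splus.

\begin{example}
Let $\nu=0.01$ and $n=100$. A shield that leaves alone all agents failing at most
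once in a hundred runs, on average, also leaves alone an agent failing in every
run. Thus, even relaxing the threshold in \Splus{} from $0.01$ to $0.99$, while
keeping \Pplus{} as it is, would not make the guarantees compatible.
\end{example}

\section{Smaller Models and Deterministic Agents}
\label{sec:variants}
We first note that the number of states in Theorem~\ref{thm:main} is optimal. As
in~\cite{heck}, we disregard MDPs that have no safe policy at all.

\begin{lemma}
\label{lem:three}
Let $0<\nu<1$. Every acyclic MDP with at most three states and at least one safe
policy has a shield satisfying \Splus{} and \Pplus.
\end{lemma}

\noindent
The lottery uses many actions and agents that randomize and remember their
ticket. The statement of \cite[Thm.~3]{heck} permits this, but the example given
there does without it. For completeness, we record that these side properties can
also be obtained directly for every threshold, by reweighting that example. Here,
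the unsafe policy no longer has value one.

\begin{lemma}
\label{lem:det}
For every $0<\nu<1$, there is an acyclic five-state MDP with at most two actions
per state and the following property. If a shield allows all safe deterministic
memoryless policies, then it leaves some deterministic memoryless policy unsafe.
\end{lemma}

\section{Related Work}
We know of no earlier proof of the impossibility theorem other than the one
in~\cite{heck}, which we compared with ours in the introduction.

\paragraph{Combining safe policies.}
Junges et al.~\cite[Ex.~1]{junges} observed that a memoryless permissive
scheduler containing several safe schedulers may also contain an unsafe one.
Dr\"ager et al.~\cite{draeger} measure the permissiveness of such controllers by
penalties and optimize it. For shields with memory, the corresponding closure
property is the history mixing of \cite[Lemma~1]{heck}. Our step from
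\eqref{eq:pass} to $\pi_*$ is an instance of it, verified here directly.

\paragraph{Lotteries and single runs.}
In Kyburg's paradox~\cite{kyburg}, one accepts of each ticket that it will lose,
although some ticket is certain to win. In our proof, \Pplus{} plays the role of
the acceptance rule, and the shield's view of a single run forces it to accept
all tickets together. That a monitor of single runs cannot enforce conditions
relating different runs is a classical point made by Schneider~\cite{schneider}.

\paragraph{Avoiding the impossibility.}
Heck et al.\ weaken one of the two guarantees and obtain optimistic, pessimistic,
and saturated shields. Hamel-De le Court et al.~\cite{hamel25,hamel26} instead
extend the agent's actions, so that the agent declares how its risk budget is
divided among the successors. Theorem~\ref{thm:main} does not apply to their
shields, which receive this additional information.

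\section{Conclusions and Future Work}
The conflict between strong safety and strong permissiveness is an instance of
the lottery paradox. Presenting it this way removes the case distinction and the
reduction from the proof, and gives certain failure on a smallest possible
acyclic state space.

\paragraph{Future work.}
One bit, announcing at $s_0$ that the agent plans to crash on at most one ticket,
does not tell a shield which crash to accept, whereas the number of that ticket
does. It would be interesting to determine how much an agent must disclose in a
general MDP before both guarantees can be met.

\appendix
\section{Proofs}
\label{app:proofs}
We prove the two side remarks of Sect.~\ref{sec:variants}.

\begin{proof}[Lemma~\ref{lem:three}]
Let $\pi_0$ be a safe policy. If all policies are safe, the identity shield
works. Otherwise, some bad state $b$ is reachable. As $V(\pi_0)<1$, the state
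$s_0$ is not bad, so it differs from $b$ and is not absorbing. Every run of an
acyclic MDP ends in an absorbing state, so $V(\pi_0)<1$ also yields an absorbing
state $g$ that is not bad. Hence the states are exactly $s_0$, $b$, and $g$. By
acyclicity, the first step leads to $b$ or $g$, so $V(\pi)$ depends only on
$\pi(s_0)$.

Let $\sigma$ replace the first choice by $\pi_0(s_0)$ if it is the first choice
of an unsafe policy, and change nothing else. This shield allows every safe
policy, and every shielded policy has the first choice of a safe policy and is
therefore safe. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:det}]
The states are $s_0,s_1,s_2$ and the absorbing states $\good$ and $\bad$. The
only action $\varepsilon$ at $s_0$ leads to $s_1$ with probability $\nu$ and to
$s_2$ otherwise. At both $s_1$ and $s_2$, the action $\halt$ leads to $\good$.
The action $\crash$ leads from $s_1$ to $\bad$. From $s_2$, it leads to $\bad$
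with probability $\nu$ and to $\good$ otherwise.

Playing $\crash$ only at $s_1$ has value $\nu$, and playing it only at $s_2$ has
value $(1-\nu)\nu$. Both policies are safe, deterministic, and memoryless. A
shield $\sigma$ that allows them satisfies
$\sigma(s_0\,\Dirac_\varepsilon\,\varepsilon\,s_i,\,\Dirac_{\crash})=\Dirac_{\crash}$
for $i=1,2$. The policy that plays $\crash$ at both states thus keeps its value
$\nu+(1-\nu)\nu>\nu$ under $\sigma$. \qed
\end{proof}

\end{document}
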